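\documentclass[reqno]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{rem}{Remark}
\newenvironment{rmk}{\begin{rem}\rm}{\end{rem}}

\newcommand{\tR}{{\mathbb{R}}}
\newcommand{\tC}{{\mathbb{C}}}
\newcommand{\tZ}{{\mathbb{Z}}}
\newcommand{\tS}{{\mathbb{S}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bi}{\operatorname{bridge}}
\newcommand{\ba}{\operatorname{braid}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hc}{\kappa_{{\rm hol}}}
\newcommand{\hct}{(\kappa+\tau)_{{\rm hol}}}

\begin{document}

\title{Holonomic links and the braid-index by explicit formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of Ekholm and Weistrand that the
holonomic curvature-torsion of a link is $2\pi$ times its braid-index. A
single shear of space turns a generic holonomic link into a closed braid.
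Conversely, an explicit perturbation of the cosine turns a closed braid into a
holonomic link close to a multiply covered ellipse. No link diagrams or braid
words are used.

The bounds of Ekholm and Weistrand for holonomic curvature are obtained as
well.
\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be a finite disjoint union of circles $\tR/\ell_i\tZ$, with coordinate
$t$. A smooth function $f\colon C\to\tR$ determines the {\em holonomic curve}
$c=(f,f',f'')\colon C\to\tR^3$. If $c$ is an embedding, it is a {\em holonomic
representative} of its isotopy class, the {\em link} $L$. As in \cite{EW}, the
lengths $\ell_i$ are not prescribed. Vassiliev \cite{V} showed that every link
has such a representative. Birman and Wrinkle \cite{BW} showed that it can be
taken to be a closed braid with $\ba(L)$ strands, where the {\em braid-index}
$\ba(L)$ is the least number of strands of any closed braid in the class $L$.

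Following Milnor's work \cite{M1}, \cite{M2} on arbitrary closed curves,
Ekholm and Weistrand \cite{EW} introduced the invariants
$$
\hc(L)=\inf_c\int_c\kappa\,ds,\qquad
\hct(L)=\inf_c\int_c(\kappa+|\tau|)\,ds.
$$
Here $\kappa$ and $\tau$ are curvature and torsion, and $c$ runs through the
holonomic representatives of $L$. In the second infimum $c$ is also required
to be {\em non-degenerate}, that is, $c'\times c''$ has no zeros. The purpose
of this paper is to give a direct proof of their main result.

\begin{thm}[Ekholm and Weistrand]\label{thmhct}
Every link $L$ satisfies
$$
\hct(L)=2\pi\ba(L).
$$
\end{thm}
\noindent
The proof occupies Section~\ref{pfthmhct}. It also yields the second theorem
of \cite{EW}. Recall that the {\em bridge-index} $\bi(L)$ is the least number
of local maxima of a Morse height function on a representative of $L$.

\begin{thm}[Ekholm and Weistrand]\label{thmhc}
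Let $2A$ be the area of the set $\Omega$ of unit vectors $v\in\tR^3$ with
$v_2^2>4v_1v_3$. Every link $L$ satisfies
$$
A\ba(L)+(2\pi-A)\bi(L)\le\hc(L)\le2\pi\ba(L).
$$
\end{thm}
\noindent
This is deduced in Section~\ref{pfthmhc}. The examples in \cite{EW} which show
that the bounds are sharp are not considered here.

The proof of Theorem~\ref{thmhct} in \cite{EW} draws on several other
theorems. The lower bound uses Vassiliev's holonomic Reidemeister moves and
Milnor's theorem on curves linking a line. The upper bound starts from the
theorem of Birman and Wrinkle, which rests on Garside's work \cite{G}. The
resulting diagram is then freed of inflection points, lifted by Vassiliev's
realization theorem, made non-degenerate by jet transversality, and flattened.
None of these results is assumed below. Our tools are Rolle's theorem,
Crofton's formula, and the genericity of Morse functions.

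We keep from \cite{EW} the idea of comparing both sides of the equality with
the number of maxima of $f$. What is new is the shear \eqref{shear}, which
replaces the Reidemeister moves, and the formulas \eqref{twist} and
\eqref{cosine}, which replace the whole construction for the upper bound.
These have antecedents. The rotation in \eqref{twist} is an analytic version
of Garside's device, used in \cite{BW}, of absorbing negative crossings into
twists of all the strands. Fast oscillation is a familiar way to meet a
Legendrian condition, see \cite{HMW}. Shrinking a closed braid towards a
circle is a standard way to control its curvature, see \cite{A}. No novelty is
claimed for Lemma~\ref{mil}. It is a case of Theorem~3 in \cite{M2}, and the
proof we include follows the integral geometric method of that paper (compare
also \cite{NY}).

\section{Zeros of functions and closed braids}\label{secpre}
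\subsection{Counting zeros}
Write $Z(g)\le\infty$ for the number of zeros of a smooth function $g$ on $C$.
For real $(a,b)\ne(0,0)$,
\begin{equation}\label{rolle}
Z(ag+bg')\ge Z(g).
\end{equation}
Indeed, this is trivial if $b=0$. Otherwise, apply Rolle's theorem to
$e^{at/b}g(t)$ on the arcs between zeros of $g$.

Crofton's formula (see \cite{S}, Lemma 4.5) says that a smooth curve
$\gamma\colon C\to\tS^2$ has length
$\frac14\int_{\tS^2}Z(\la\gamma,v\ra)\,dA(v)$, where $dA$ is the area element
of the unit sphere. The unit tangent and the binormal of a space curve $c$ are
parallel to $c'$ and $c'\times c''$, and move with speeds $\kappa$ and
$|\tau|$ with respect to arclength. Hence
\begin{equation}\label{crofton}
\int_c\kappa\,ds=\frac14\int_{\tS^2}Z(\la c',v\ra)\,dA,\qquad
\int_c|\tau|\,ds=\frac14\int_{\tS^2}Z(\la c'\times c'',v\ra)\,dA,
\end{equation}
the second formula for non-degenerate $c$.

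A $C^\infty$-small change of an embedded curve preserves its link type and,
when present, its non-degeneracy. It changes the integrals \eqref{crofton}
only slightly. Since Morse functions are dense, {\em the infima $\hc(L)$ and
$\hct(L)$ may be taken over Morse functions $f$}. A Morse function with $n$
local maxima has $Z(f')=2n$.

\subsection{Closed braids}\label{secbr}
A {\em closed braid} is an embedded curve which misses a line, the axis, and
whose angle around the axis has positive derivative. Its number of strands is
the number of points in which it meets a half-plane bounded by the axis.

Let $(x_1,x_2,x_3)$ be coordinates on $\tR^3$. The map
$$
\Psi(\theta,a+ib)=e^{a}\,(\cos\theta,\,-\sin\theta,\,b-\cos\theta)
$$
is a diffeomorphism from $\tR/2\pi\tZ\times\tC$ onto the complement of the
$x_3$-axis, and takes the planes $\{\theta\}\times\tC$ to the half-planes
bounded by this axis. After a rigid motion, a closed braid with $n$ strands
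therefore has the form $\Psi(\theta,z)$. Here $\theta\colon C\to\tR/2\pi\tZ$
is an orientation preserving $n$-fold covering, and $z\colon C\to\tC$ is a
smooth function which is injective on each fiber of $\theta$.

With $\theta$ fixed, we call any such function $z$ a {\em braid}. Braids form
an open set, and a smooth path of braids gives an isotopy of the curves
$\Psi(\theta,z)$. We write $z\sim\tilde z$ if $z$ and $\tilde z$ are joined by
such a path. For example, multiplying the real and imaginary parts of $z$ by
positive constants gives a braid $\tilde z\sim z$.

\section{Proof of Theorem~\ref{thmhct}}\label{pfthmhct}
We state three lemmas and derive the theorem. The lemmas are proved in
Sections \ref{pfshear}--\ref{pfell}.

\begin{lma}\label{lshear}
If the holonomic curve of a Morse function with $n$ local maxima represents
$L$, then $\ba(L)\le n$.
\end{lma}

\begin{lma}\label{mil}
If the holonomic curve $c$ of a Morse function with $n$ local maxima is
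non-degenerate, then $\int_c(\kappa+|\tau|)\,ds\ge2\pi n$.
\end{lma}

\begin{lma}\label{ell}
If $L$ is represented by a closed braid with $n$ strands, then it has
holonomic representatives $c_\epsilon$, for small $\epsilon>0$, which after
reparametrization converge in $C^\infty$, as $\epsilon\to0$, to an $n$-fold
covering of an ellipse.
\end{lma}

Lemmas \ref{lshear} and \ref{mil} give $\hct(L)\ge2\pi\ba(L)$. For the
opposite inequality, apply Lemma~\ref{ell} with $n=\ba(L)$. An ellipse is
non-degenerate, has no torsion, and has total curvature $2\pi$. So
$c_\epsilon$ is non-degenerate for small $\epsilon$, and
\begin{equation}\label{limit}
\int_{c_\epsilon}\kappa\,ds\to2\pi\ba(L),\qquad
\int_{c_\epsilon}|\tau|\,ds\to0.
\end{equation}
Hence $\hct(L)\le2\pi\ba(L)$.\qed

\subsection{Proof of Lemma~\ref{lshear}}\label{pfshear}
Let $f$ be the function. Near the zeros of $f'$ we have $(f'')^2-f'f'''>0$,
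and elsewhere $|f'|$ is bounded away from zero. We may therefore choose first
a large $K>0$ and then a small $\delta>0$ such that
\begin{equation}\label{pos}
(f'')^2-f'f'''+K|f'|^3-K\delta|ff''|>0\quad\text{on }C.
\end{equation}
Let $\phi(x)=\sqrt{x^2+\delta^2}$. Then $\phi(x)\ge|x|$ and
$0<\phi(x)-x\phi'(x)\le\delta$. The shear
\begin{equation}\label{shear}
(x_1,x_2,x_3)\mapsto\bigl(x_1,\,x_2,\,x_3-Kx_1\phi(x_2)\bigr)
\end{equation}
is isotopic to the identity (let $K$ decrease to $0$). It takes $(f,f',f'')$
to $(f,f',y)$, where $y=f''-Kf\phi(f')$, and
$$
yf''-y'f'=(f'')^2-f'f'''+K(f')^2\phi(f')
-Kff''\bigl(\phi(f')-f'\phi'(f')\bigr).
$$
By \eqref{pos} this is positive. Thus $y+if'$ never vanishes and its argument
has positive derivative, so $(f,f',y)$ is a closed braid around the
$x_1$-axis. Where $f'=0$ the same inequality reads $yf''>0$. The braid
therefore meets the half-plane $\{x_2=0,\ x_3<0\}$ exactly at the local maxima
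of $f$, and has $n$ strands.\qed

\subsection{Proof of Lemma~\ref{mil}}\label{pfmil}
Let $u,v$ be orthonormal vectors, with $v$ nowhere tangent to $c$. We claim
that
\begin{equation}\label{count}
Z(\la c',u\ra)+Z(\la c'\times c'',v\ra)\ge2n.
\end{equation}
Take a unit vector $w=(w_1,w_2,0)$ orthogonal to $v$, and put $g=\la c',u\ra$,
$h=\la c',w\ra$. Since $h=w_1f'+w_2f''$, inequality \eqref{rolle} gives
$Z(h)\ge2n$. This settles the case $w=\pm u$.

Otherwise $u$ and $w$ span $v^\perp$. Then $g$ and $h$ have no common zero,
and
$$
gh'-g'h=\la c'\times c'',u\times w\ra
$$
is a non-zero constant multiple of $\la c'\times c'',v\ra$. There are $2n$
disjoint open arcs in $C$ whose endpoints are zeros of $h$. Each contains a
zero of $g$ or else, by Rolle's theorem for $h/g$, a zero of $gh'-g'h$. This
proves \eqref{count}.

Now average \eqref{count} over all orthonormal pairs $(u,v)$, with the
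rotation invariant probability measure. Each of $u$ and $v$ is uniformly
distributed on $\tS^2$, and the excluded vectors $v$ form a null set. By
\eqref{crofton}, the left hand side has average
$\frac1\pi\int_c(\kappa+|\tau|)\,ds$.\qed

\subsection{Proof of Lemma~\ref{ell}}\label{pfell}
Represent $L$ by $\Psi(\theta,z)$ as in Section~\ref{secbr}. We use $\theta$
as local coordinate on $C$, and a dot denotes $d/d\theta$. By pushing all the
braiding into a closed subinterval of $0<\theta<\pi$, we arrange that
$\dot z=0$ near the zeros of $\sin\theta$. Then $\dot z=\zeta\sin\theta$ for
a smooth function $\zeta$.

{\em Step 1: There is a braid $\rho+i\sigma\sim z$, with $\rho,\sigma$ real,
such that}
\begin{equation}\label{leg}
\dot\rho=-\sigma\sin\theta.
\end{equation}
For $N>0$, put
\begin{equation}\label{twist}
w=e^{-iN\cos\theta}z,\qquad \rho=\re w,\qquad
\sigma=N\im w-\re\bigl(e^{-iN\cos\theta}\zeta\bigr).
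\end{equation}
Taking real parts in $\dot w=(iNw+e^{-iN\cos\theta}\zeta)\sin\theta$ gives
\eqref{leg}.

By compactness, there is $d>0$ such that the values of $z$ at distinct points
of any fiber of $\theta$ are at least $d$ apart. On each fiber $w$ differs
from $z$ by a rotation. So $w$ has the same property for every $N$, and
letting $N$ decrease to $0$ shows that $w\sim z$. Fix $N>2\max|\zeta|/d$. Then
$|\rho+i\sigma/N-w|<d/2$, so the segment from $w$ to $\rho+i\sigma/N$ consists
of braids. Thus
$$
z\sim w\sim\rho+i\sigma/N\sim\rho+i\sigma.
$$

{\em Step 2: The holonomic curve.} For $0<\epsilon<1/(1+\max|\sigma|)$, define
a function $f$ and a new coordinate $t$ on the circles of $C$ by
\begin{equation}\label{cosine}
f=e^{\epsilon\rho}\cos\theta,\qquad dt=(1+\epsilon\sigma\cos\theta)\,d\theta.
\end{equation}
By \eqref{leg},
$$
\dot f=-e^{\epsilon\rho}\sin\theta\,(1+\epsilon\sigma\cos\theta),\qquad
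\frac{d}{d\theta}\bigl(-e^{\epsilon\rho}\sin\theta\bigr)
=e^{\epsilon\rho}\bigl(\epsilon\sigma
-\cos\theta\,(1+\epsilon\sigma\cos\theta)\bigr).
$$
The derivatives of $f$ with respect to $t$ are therefore
$$
f'=-e^{\epsilon\rho}\sin\theta,\qquad
f''=e^{\epsilon\rho}
\left(\frac{\epsilon\sigma}{1+\epsilon\sigma\cos\theta}-\cos\theta\right).
$$
In other words, the holonomic curve of $f$ is
$$
c_\epsilon=\Psi(\theta,\epsilon z_\epsilon),\qquad\text{where }
z_\epsilon=\rho+\frac{i\sigma}{1+\epsilon\sigma\cos\theta}.
$$
As $\epsilon\to0$, $z_\epsilon\to\rho+i\sigma$ in $C^\infty$. For small
$\epsilon$ it follows that $z_\epsilon$ is a braid and
$\epsilon z_\epsilon\sim z_\epsilon\sim\rho+i\sigma\sim z$, so $c_\epsilon$
represents $L$. It also follows that, in the coordinate $\theta$, $c_\epsilon$
converges in $C^\infty$ to
$\Psi(\theta,0)=(\cos\theta,-\sin\theta,-\cos\theta)$, which covers an ellipse
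$n$ times.\qed

\begin{rmk}
Lemma~\ref{ell} and its proof recover the existence theorems of \cite{V} and
\cite{BW} quoted in the introduction. For a knot the period of $f$ may be
prescribed, as it is in \cite{BW}. Rescaling $t$ changes $c_\epsilon$ by a
linear map $\operatorname{diag}(1,\lambda,\lambda^2)$, where $\lambda$ has a
positive limit as $\epsilon\to0$, so the limit curve still covers an ellipse
$n$ times.
\end{rmk}

\section{Proof of Theorem~\ref{thmhc}}\label{pfthmhc}
The upper bound is contained in \eqref{limit}. For the lower bound we follow
\cite{EW}, counting zeros instead of maxima. Let the holonomic curve $c$ of a
Morse function $f$ represent $L$, and write $D=d/dt$, so that
$$
\la c',v\ra=(v_1+v_2D+v_3D^2)f'.
$$
For $v\in\Omega$ the operator on the right is a product of two non-zero real
factors of the form $a+bD$. Two applications of \eqref{rolle}, together with
Lemma~\ref{lshear}, give
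$$
Z(\la c',v\ra)\ge Z(f')\ge2\ba(L).
$$
For almost every $v\notin\Omega$ the height function $\la c,v\ra$ is a Morse
function, and then $Z(\la c',v\ra)\ge2\bi(L)$. By \eqref{crofton},
$$
\int_c\kappa\,ds\ge\frac14\bigl(2A\cdot2\ba(L)+(4\pi-2A)\cdot2\bi(L)\bigr)
=A\ba(L)+(2\pi-A)\bi(L).
$$
\qed

\end{document}
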